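\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydefn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bbar}{\overline{b}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}

\DeclareMathOperator{\GL}{GL}
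\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Integrality of Higher Genus Partition Functions\\ for Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the arithmetic of the genus $g$ partition functions of a simple self-dual vertex operator algebra of CFT--type.
We prove that these functions are integral at a given prime, for all $g$, if and only if the algebra has a self-dual form over a valuation ring lying above that prime. We also give a version for all primes at once.
No rationality, finite generation or convergence is assumed.
We show that the denominators at a prime are either absent in every genus or grow at least exponentially with the genus, and that their rate of growth measures exactly how far the vertex operators are from preserving a self-dual lattice.
For a holomorphic vertex operator algebra this characterises good reduction in terms of Teichm\"uller modular forms.
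We deduce that every lattice vertex operator algebra, whatever its discriminant, has a self-dual form over a ring in which no prime is invertible.
\end{abstract}

\section{Introduction}
\noindent
The genus one partition function of a Vertex Operator Algebra (VOA) counts states, and so its coefficients are integers. Together with Zhu's modularity theorem \cite{Z}, this simple fact underlies most applications of modular forms to the subject. At higher genus the partition function no longer counts anything. Its coefficients are sums of products of structure constants, contracted with the inverse of the invariant bilinear form, and they may well have denominators. In this paper we determine what these denominators mean.

Genus two partition and correlation functions were defined by sewing in the work of Mason and Tuite \cite{MT}. Gilroy and Tuite \cite{GT} found a Zhu recursion for them, with a view to their convergence and modularity, and Tuite and Welby \cite{TW} treat arbitrary genus in Schottky coordinates. Convergence for $C_2$--cofinite VOAs was proved by Gui \cite{G}. Codogni \cite{Co} and Carpi and Codogni \cite{CC} showed that a holomorphic VOA gives rise to a Teichm\"uller modular form in each genus. Behind this programme lies the proposal of Friedan and Shenker \cite{FS} that the properties of a conformal field theory can be read off from its partition functions, see also \cite{GV,CC}.

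One such property is the existence of a self-dual integral form. Borcherds \cite{B} constructed one for each even unimodular lattice VOA. The existence of one for the Moonshine module was a hypothesis in modular moonshine \cite{BR} and was established by Carnahan \cite{Ca}. Integral forms are also studied in \cite{DG,GL} and are a starting point for $p$--adic VOAs \cite{FM}. It is easy to see that a self-dual form makes all the partition functions integral. \emph{Our main result is the converse: if the partition functions of a simple self-dual VOA of CFT--type are integral in every genus, then the VOA has a self-dual form, over a ring in which no further algebraic number has been inverted.} This holds one prime at a time (Theorem~\ref{thm:local}) and globally (Theorem~\ref{thm:global}). It is an arithmetic form of the Friedan--Shenker principle, and serves as a criterion for potentially good reduction, much as integrality of the $j$--invariant does for an elliptic curve. We know of no earlier criterion of this kind for VOAs. The rings we obtain are large, and we do not prove that they can be replaced by rings of integers of number fields (see Remark~\ref{rem:limits}).

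In Sect.~\ref{sec:review} we recall the genus $g$ partition function, define self-dual forms and prove the easy implication.

Sect.~\ref{sec:tensors} is concerned with invariant theory. We show that a finite family of tensors over a non-archimedean field almost preserves a lattice as soon as its complete contractions grow subexponentially. The link between minimal norms and invariants is due to Kempf and Ness \cite{KN} over $\C$ and to Burnol \cite{Bu} over $p$--adic fields, and we use Seshadri's theorem \cite{Se} in the same way as Burnol. The difficulty is that, in residue characteristic $p$, contractions do not generate the invariants, and the usual symmetrisation argument loses a factor $d!$ in degree $d$. We replace this by a loss which is $p$--adically only polynomial in $d$, and which disappears on taking powers.

In Sect.~\ref{sec:networks} we prove that each connected contraction of the structure tensors of a VOA containing $2g-2$ products is an integer combination of coefficients of the genus $g$ partition function.

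Sect.~\ref{sec:main} contains the integrality criterion. The self-dual form is the span of a generic basis; the use of scalar invariants and generic forms to study fields of definition appears in the work of Meir \cite{Me}. We also obtain a dichotomy for the growth of denominators and a refinement for unitary VOAs.

In Sect.~\ref{sec:appl} we apply the criterion to holomorphic, lattice, orbifold and affine VOAs.

\section{Vertex Operator Algebras on Genus $g$ Riemann Surfaces}
\label{sec:review}

We write $\Qbar\subset\C$ for the algebraic numbers and $\Zbar$ for the algebraic integers.

\subsection{Vertex operator algebras}
We refer to \cite{FHL,Ka} for the basic theory. Throughout, $V=\bigoplus_{n\ge0}V_n$ is a complex VOA of \emph{strong CFT--type}, meaning that $V$ is simple and self-dual with $V_0=\C\vac$. We write $Y(a,z)=\sum_k a(k)z^{-k-1}$. There is a unique invariant bilinear form with $\langle\vac,\vac\rangle=1$. It is symmetric and non-degenerate, and distinct $V_n$ are orthogonal \cite{FHL,Li}. Given a basis $\{b\}$ of $V_n$, we denote the dual basis by $\{\bbar\}$. The divided powers
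\begin{align*}
D^{(j)}=\frac{L(-1)^j}{j!},\qquad E^{(j)}=\frac{L(1)^j}{j!},
\end{align*}
are adjoint to each other. We will need the following standard identities, in which $a\in V_h$, $j\ge 0$ and $\dagger$ denotes the adjoint \cite{FHL}:
\begin{align}
a(k)^\dagger&=(-1)^h\sum_{j\ge0}\big(E^{(j)}a\big)(2h-j-k-2),
\label{eq:adj}\\
a(-j-1)\vac&=D^{(j)}a,\qquad \big(D^{(j)}a\big)(k)=(-1)^j\binom{k}{j}a(k-j),
\label{eq:trans}\\
e^{tL(-1)}Y(a,z)e^{-tL(-1)}&=Y(a,z+t),
\label{eq:conjD}\\
e^{tL(1)}Y(a,z)e^{-tL(1)}&=\sum_{j\ge0}t^j(1-tz)^{j-2h}\,Y\Big(E^{(j)}a,\frac{z}{1-tz}\Big).
\label{eq:conjE}
\end{align}
The last two are identities of power series in $t$. From $[L(1),L(-1)]=2L(0)$ we also have, on $V_n$,
\begin{align}
E^{(i)}D^{(j)}=\sum_{r=0}^{\min(i,j)}\binom{2n+j-i+r-1}{r}D^{(j-r)}E^{(i-r)}.
\label{eq:ED}
\end{align}
What matters below is that all the numerical coefficients in \eqref{eq:adj}--\eqref{eq:ED} are integers.

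Fix weights $h_1,\ldots,h_m$ and let $a_i\in V_{h_i}$. By locality, $\langle\vac,Y(a_1,w_1)\cdots Y(a_m,w_m)\vac\rangle$ is the expansion for $|w_1|>\cdots>|w_m|$ of a rational function
\begin{align}
Z^{(0)}_V(a_1,w_1;\ldots;a_m,w_m)=\frac{P(w_1,\ldots,w_m)}{\prod_{i<j}(w_i-w_j)^{N}},
\label{eq:Z0}
\end{align}
which is symmetric in the pairs $(a_i,w_i)$. Here $N$ depends only on the weights, and $P$ is a polynomial whose coefficients are multilinear forms in the $a_i$.

\begin{lemma}\label{lem:order}
The multilinear forms $\langle\vac,a_1(k_1)\cdots a_m(k_m)\vac\rangle$, for $k_i\in\Z$, generate the same additive group as the coefficients of $P$. In particular, this group does not depend on the order in which $a_1,\ldots,a_m$ are written.
\end{lemma}
\noindent\textbf{Proof.}
The denominator in \eqref{eq:Z0} and the expansion of its inverse both have integer coefficients. Reordering the $a_i$ changes $P$ at most by a sign. \hfill\qed

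\subsection{The genus $g$ partition function}
A genus $g$ surface is obtained from the sphere by attaching $g$ handles according to the Schottky relations $(z-w_a)(z'-w_{-a})=\rho_a$ for $a=1,\ldots,g$. This leads to the following definition, cf.\ \cite{GV,TW,CC}.

\begin{mydefn}\label{def:Zg}
The \emph{genus $g$ partition function} of $V$ is the formal power series
\begin{align*}
Z^{(g)}_V=\sum_{n_1,\ldots,n_g\ge0}\rho_1^{n_1}\cdots\rho_g^{n_g}\sum_{b_1,\ldots,b_g}
Z^{(0)}_V(b_1,w_1;\bbar_1,w_{-1};\ldots;b_g,w_g;\bbar_g,w_{-g}),
\end{align*}
where $b_a$ runs over a basis of $V_{n_a}$. Its \emph{coefficients} are the numbers
\begin{align}
\sum_{b_1,\ldots,b_g}\big\langle\vac,\,b_1(k_1)\bbar_1(k_{-1})\cdots b_g(k_g)\bbar_g(k_{-g})\vac\big\rangle,
\label{eq:coeff}
\end{align}
for all $n_a\ge0$ and $k_{\pm a}\in\Z$. We let $\CC_g\subset\C$ be the additive group that they generate.
\end{mydefn}

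\noindent
For a subring $R\subset\C$, Lemma~\ref{lem:order} shows that $\CC_g\subset R$ if and only if $Z^{(g)}_V$ belongs to
\begin{align}
R\big[w_i,(w_i-w_j)^{-1}\big][[\rho_1,\ldots,\rho_g]].
\label{eq:ring}
\end{align}

\begin{remark}
In terms of the fixed points $W_{\pm a}$ and multipliers $q_a$ of the Schottky generators,
\begin{align*}
w_{\pm a}=\frac{W_{\pm a}-q_aW_{\mp a}}{1-q_a},\qquad \rho_a=-\frac{q_a(W_a-W_{-a})^2}{(1-q_a)^2}.
\end{align*}
This substitution is invertible over $\Z$. Thus \eqref{eq:ring} is the ring of expansions used in Ichikawa's theory of integral Teichm\"uller modular forms \cite{I}. The two-torus sewing of \cite{MT,GT} is less convenient here, because its flat coordinates bring in Bernoulli numbers.
\end{remark}

\begin{lemma}\label{lem:mult}
We have $\CC_g\,\CC_h\subset\CC_{g+h}$ and $1\in\CC_g\subset\CC_{g+1}$.
\end{lemma}
\noindent\textbf{Proof.}
A product $X'$ of modes can contribute to \eqref{eq:coeff} only if it has degree zero. In that case $X'\vac\in\C\vac$, so that $\langle\vac,X\vac\rangle\langle\vac,X'\vac\rangle=\langle\vac,XX'\vac\rangle$ for any $X$. Taking $n_1=0$ gives $1\in\CC_1$. \hfill\qed

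\subsection{Self-dual forms}
\begin{mydefn}\label{def:form}
Let $R\subset\C$ be a subring and let $0\ne s\in R$. A \emph{self-dual $R$--form of scale $s$} is an $R$--module $\Lambda=\bigoplus_n\Lambda_n$, where $\Lambda_n$ is the $R$--span of a basis of $V_n$, such that
\begin{enumerate}[(a)]
\item the Gram matrix of each of these bases, and its inverse, have entries in $R$,
\item $D^{(j)}\Lambda\subset\Lambda$ for all $j\ge0$,
\item $s\,a(k)b\in\Lambda$ for all $a,b\in\Lambda$ and $k\in\Z$.
\end{enumerate}
For $s=1$ we speak simply of a \emph{self-dual $R$--form}.
\end{mydefn}
\noindent
If $s=1$, then (a) and (c) force $\Lambda_0=R\vac$, and (b) follows from \eqref{eq:trans}. So a self-dual $R$--form is just a graded vertex algebra over $R$ which is a form of $V$ and on which $\langle\,,\rangle$ is unimodular.

\begin{proposition}\label{prop:easy}
If $V$ has a self-dual $R$--form of scale $s$, then $s^{2g-2}\CC_g\subset R$ for all $g\ge1$.
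\end{proposition}
\noindent\textbf{Proof.}
By (a) and (b) the operators $E^{(j)}$ preserve $\Lambda$. Hence, by \eqref{eq:adj} and \eqref{eq:trans}, both $a(k)\vac$ and $a(k)^\dagger\vac$ lie in $\Lambda$ when $a$ does. In \eqref{eq:coeff} we may take all $b_a,\bbar_a$ in $\Lambda$. The two outermost modes act on the vacuum vectors, and each of the other $2g-2$ modes maps $\Lambda$ into $s^{-1}\Lambda$. \hfill\qed

\section{Tensor Networks over a Valued Field}
\label{sec:tensors}

In this section $K$ is an algebraically closed field of characteristic zero with a non-trivial non-archimedean absolute value $|\cdot|$.

\subsection{Denominators of Haar integrals}
Let $\ell(m)=\lcm(1,\ldots,m)$. If $K$ has residue characteristic $p$, then $|\ell(m)|=|p|^{\lfloor\log_pm\rfloor}$, and in residue characteristic zero $|\ell(m)|=1$. In either case $|\ell(m)|^{-1}$ is bounded by a fixed power of $m$.

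\begin{lemma}\label{lem:Haar}
Let $f$ be a polynomial of degree at most $d$, with integer coefficients, in the entries of $u\in\mathrm{U}(n)$ and their complex conjugates. Then, for the Haar probability measure,
\begin{align*}
\ell(d+n)^{n(n-1)/2}\int_{\mathrm{U}(n)}f(u)\,du\in\Z.
\end{align*}
\end{lemma}
\noindent\textbf{Proof.}
We use Hurwitz's Euler angles \cite{H}. For $1\le k\le n-1$, let $r_k$ act on the coordinates $n-k,\,n-k+1$ by
\begin{align*}
\begin{bmatrix}\alpha&-\overline\beta\\ \beta&\overline\alpha\end{bmatrix},\qquad |\alpha|^2+|\beta|^2=1,
\end{align*}
and fix the other coordinates. Choose the $r_k$ independently at random, with independent uniform phases for $\alpha,\beta$ and with $x=|\beta|^2$ of density $kx^{k-1}$ on $[0,1]$. By induction on $n$, the first column of $r_1r_2\cdots r_{n-1}$ is uniform on the unit sphere. Multiplying on the right by an independent Haar element of the stabiliser $\mathrm U(n-1)$ of the first basis vector therefore gives a Haar element of $\mathrm U(n)$. Iterating, we write $u$ as a product of $n(n-1)/2$ independent rotations and one element of $\mathrm U(1)$.

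Now $f$ becomes an integer combination of monomials, each of degree at most $d$ in the variables $\alpha,\overline\alpha,\beta,\overline\beta$ of any one rotation. The integral of a monomial is a product with one factor for each rotation, and a factor $0$ or $1$ for $\mathrm U(1)$. The factor for a rotation vanishes unless the monomial involves it through $|\alpha|^{2i}|\beta|^{2j}$, when it equals $k\int_0^1x^{j+k-1}(1-x)^i\,dx$. This is an integer combination of $1,\frac12,\ldots,\frac1{d+n}$. \hfill\qed

\subsection{Networks and integral invariants}
Let $U_1,\ldots,U_r$ be finite dimensional vector spaces over $K$. Let $t=(t_1,\ldots,t_l)$ be a finite family of tensors, where each $t_j$ lies in a tensor product $W_j$ of at least two of the spaces $U_i,U_i^*$ (with repetitions allowed). We call the factors of $W_j$ the \emph{slots} of $t_j$.

\begin{mydefn}
A \emph{network} is a finite collection of copies of the $t_j$, called vertices, together with a matching of all their slots in which each slot $U_i$ is joined by an edge to a slot $U_i^*$. Its \emph{value} is the scalar obtained by contracting along every edge.
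\end{mydefn}

Fix bases of the $U_i$. They give coordinates on $W=\bigoplus_jW_j$ in which the action of $G=\prod_i\GL(U_i)$ is defined over $\Z$. For $x\in W$ let $\|x\|$ be the largest absolute value of a coordinate. We use three known results.
\begin{enumerate}[(A)]
\item (De Concini--Procesi \cite{DP}.) A $\GL_n$--invariant linear form with integer coefficients on a tensor product of copies of the standard representation and its dual is an integer combination of complete contractions.
\item (Hilbert--Mumford \cite{MFK}.) Let $\kappa$ be an algebraically closed field and $y\in W(\kappa)$. If $0$ lies in the closure of $G(\kappa)y$, then there are $h\in G(\kappa)$ and a diagonal one-parameter subgroup for which all non-zero coordinates of $hy$ have positive weight.
\item (Seshadri \cite{Se}.) If $0$ does not lie in the closure of $G(\kappa)y$, then $f(y)\ne0$ for some homogeneous $G$--invariant polynomial $f$ of positive degree with integer coefficients.
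\end{enumerate}
Statement (A) extends to the product $G$. Indeed, the integral invariants for one factor form a direct summand of the lattice of all integral forms, and so the integral invariants for $G$ are the tensor product of these summands.

\begin{lemma}\label{lem:inv}
Suppose that every network has value of absolute value at most $1$. Then $|f(t)|\le1$ for every homogeneous $G$--invariant polynomial $f$ on $W$ with integer coefficients.
\end{lemma}
\noindent\textbf{Proof.}
Let $f$ have degree $d\ge1$, and write $f(x)=\lambda(x^{\otimes d})$ for a linear form $\lambda$ on $W^{\otimes d}$ with integer coefficients. Working over $\C$, let $\lambda^\natural$ be the average of $\lambda$ over $\prod_i\mathrm U(n_i)$, where $n_i=\dim U_i$. Then $\lambda^\natural$ is $G$--invariant and $f(x)=\lambda^\natural(x^{\otimes d})$.

Let $e$ be the largest number of slots of any $t_j$. Since $u^{-1}=\overline u^{\,T}$, the unitary groups act on $W^{\otimes d}$ by matrices whose entries are integer polynomials of degree at most $ed$ in $u,\overline u$. By Lemma~\ref{lem:Haar}, the form $N_d\lambda^\natural$ has integer coefficients, where
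\begin{align*}
N_d=\prod_{i}\ell(ed+n_i)^{n_i(n_i-1)/2}.
\end{align*}
Applying (A) to each summand of $W^{\otimes d}$, we find that $N_df(t)$ is an integer combination of values of networks. Hence
\begin{align*}
|f(t)|\le|N_d|^{-1}\le Cd^{\,a},
\end{align*}
where $C$ and $a$ are independent of $f$ and $d$. The same estimate for $f^m$ reads $|f(t)|^m\le C(md)^a$, and we let $m\to\infty$. \hfill\qed

\subsection{A criterion for preserving a lattice}
We require an extension of $K$ in which bounded sequences have limits. Fix a free ultrafilter on the positive integers, and let $\Khat$ be the ring of bounded sequences $(x_j)$ in $K$ modulo those for which $|x_j|\to0$ along the ultrafilter. This is a field containing $K$, with absolute value $\lim|x_j|$. It is algebraically closed, since monic polynomials of given degree with bounded coefficients have bounded roots. We denote its valuation ring by $\Ohat$.

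\begin{theorem}\label{thm:tensor}
Suppose that for each $\eta>1$ there is a constant $C_\eta$ such that the value of every connected network with $v$ vertices has absolute value at most $C_\eta\eta^v$. Then for each $\varepsilon>0$ there are bases of the $U_i$ in which all coordinates of all the $t_j$ have absolute value at most $1+\varepsilon$.
\end{theorem}
\noindent\textbf{Proof.}
We first show that Lemma~\ref{lem:inv} applies. A connected network contains a cycle, because each vertex has at least two slots. Cutting an edge of this cycle gives an endomorphism $A$ of some $U_i$, and the value of the network is $\Tr A$. The cut network is still connected, so $\Tr A^m$ is the value of a connected network with $m$ times as many vertices. Therefore $\limsup_m|\Tr A^m|^{1/m}\le1$.

Let $\xi_1,\ldots,\xi_q$ be the distinct eigenvalues of $A$. Their multiplicities are non-zero in $K$. Inverting a Vandermonde matrix thus expresses each $\xi_i^m$ as a linear combination of $\Tr A^m,\ldots,\Tr A^{m+q-1}$ with coefficients independent of $m$. It follows that $|\xi_i|\le1$, and so $|\Tr A|\le1$. The value of a disconnected network is the product of the values of its components, so the same bound holds for all networks.

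Let $\mu=\inf_{h\in G(K)}\|ht\|$. We must show that $\mu\le1$, so assume that $\mu>1$. Choose $h_j\in G(K)$ with $\|h_jt\|\to\mu$, and let $x\in W(\Khat)$ be the class of the sequence $(h_jt)$. Then $\|x\|=\mu$, and $f(x)=f(t)$ for every invariant $f$. Any $h\in G(\Khat)$ is represented by a sequence $h'_j\in G(K)$, and so
\begin{align}
\|hx\|=\lim\|h_j'h_jt\|\ge\|x\|.
\label{eq:minimal}
\end{align}
Divide $x$ by a largest coordinate to obtain $y$ with $\|y\|=1$. Let $\overline y$ be its reduction over the residue field $\kappa$ of $\Ohat$, which is algebraically closed.

Suppose that $0$ lies in the orbit closure of $\overline y$. Take an element of $G(\kappa)$ and a one-parameter subgroup $\tau$ as in (B), and lift that element to $h\in G(\Ohat)$. The coordinates of $hy$ of positive weight have absolute value at most $1$, and all the others have absolute value less than $1$. The value group of $\Khat$ is dense. For $z\in\Khat$ with $|z|<1$ sufficiently close to $1$ we therefore have $\|\tau(z)hy\|<1$, contrary to \eqref{eq:minimal}.

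Hence (C) provides an invariant $f$ of degree $d>0$ with integer coefficients and $|f(y)|=1$. Then $|f(t)|=|f(x)|=\mu^d>1$, which contradicts Lemma~\ref{lem:inv}. \hfill\qed

\section{Networks and Partition Functions}
\label{sec:networks}

\subsection{Structure tensors}
By the \emph{structure tensors} of $V$ we mean the bilinear form on each $V_n$, its inverse $\sum_bb\otimes\bbar\in V_n\otimes V_n$, the maps $D^{(j)}:V_n\to V_{n+j}$, and the \emph{products}
\begin{align*}
V_l\otimes V_m\to V_n,\qquad a\otimes b\mapsto a(l+m-n-1)b.
\end{align*}
To evaluate a network of structure tensors we may identify $V_n$ with $V_n^*$ by means of the bilinear form. Every vertex then becomes one of the multilinear forms
\begin{align}
\langle c,D^{(j)}a\rangle\quad(j\ge0),\qquad\qquad\langle c,a(k)b\rangle,
\label{eq:vertices}
\end{align}
on homogeneous subspaces. Contraction along an edge becomes the substitution of $\sum_bb\otimes\bbar$ into the two arguments concerned.

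\subsection{Elementary forms}
Let $a_1,\ldots,a_m$ range over fixed homogeneous subspaces. In this subsection the coefficients of an integer combination may depend on their weights, but not on the vectors themselves.

\begin{mydefn}
A \emph{word} in $a_1,\ldots,a_m$ is a product of $m$ modes $\big(E^{(j_i)}a_i\big)(k_i)$, one for each $i$, in any order. A multilinear form is \emph{elementary} if it is an integer combination of forms $\langle\vac,X\vac\rangle$, where $X$ is a word.
\end{mydefn}
\noindent
By Lemma~\ref{lem:order}, an elementary form can be written using only words in which the $a_i$ occur in a prescribed order.

\begin{lemma}\label{lem:words}
If $X$ is a word, then $X^\dagger$ is an integer combination of words. The vectors $D^{(j)}X\vac$ and $E^{(j)}X\vac$ are integer combinations of vectors $X'\vac$, where $X'$ is a word.
\end{lemma}
\noindent\textbf{Proof.}
Note that $E^{(i)}E^{(j)}=\binom{i+j}{i}E^{(i+j)}$. The first statement then follows from \eqref{eq:adj}. By \eqref{eq:conjD} and \eqref{eq:conjE}, conjugation by $e^{tL(\pm1)}$ turns $a(k)$ into a power series in $t$ whose coefficients are finite integer combinations of modes of the vectors $E^{(i)}a$. Since $e^{tL(\pm1)}\vac=\vac$, the second statement follows by taking the coefficient of $t^j$ in $e^{tL(\pm1)}X\vac$. \hfill\qed

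\begin{lemma}\label{lem:glue}
The forms \eqref{eq:vertices} are elementary. The contraction of an argument of one elementary form with an argument of another is elementary.
\end{lemma}
\noindent\textbf{Proof.}
The first claim follows from Lemma~\ref{lem:words} and the identities
\begin{align*}
\langle c,D^{(j)}a\rangle=\langle\vac,c(-1)^\dagger a(-j-1)\vac\rangle,\qquad
\langle c,a(k)b\rangle=\langle\vac,c(-1)^\dagger a(k)b(-1)\vac\rangle.
\end{align*}
For the second, let $x,x'\in V_n$ be the arguments to be contracted, and order the words so that these come last. By \eqref{eq:trans} it suffices to consider
\begin{align*}
f(x)=\langle\vac,XD^{(i)}E^{(j)}x\rangle,\qquad f'(x')=\langle\vac,X'D^{(i')}E^{(j')}x'\rangle=\langle u,x'\rangle,
\end{align*}
where $X,X'$ are words in the remaining arguments and $u=D^{(j')}E^{(i')}X'^\dagger\vac$. The vector $u$ is homogeneous. If its weight is not $n$, then $f'=0$. Otherwise
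\begin{align*}
\sum_bf(b)f'(\bbar)=f(u)=\big\langle\vac,XD^{(i)}E^{(j)}D^{(j')}E^{(i')}X'^\dagger\vac\big\rangle,
\end{align*}
which is elementary by Lemma~\ref{lem:words}. \hfill\qed

\begin{proposition}\label{prop:network}
A connected network of structure tensors contains an even number $2g-2$ of products, for some $g\ge1$, and its value lies in $\CC_g$.
\end{proposition}
\noindent\textbf{Proof.}
Products have three slots and all other vertices have two. Hence the number of products is even, say $2g-2$, and there are $g-1$ more edges than vertices. Contract the edges of a spanning tree one at a time. By Lemma~\ref{lem:glue} the result is an elementary form in $2g$ arguments, which are paired by the $g$ remaining edges. Write this form using words in which paired arguments are adjacent. The value of the network is then an integer combination of expressions \eqref{eq:coeff} in which each tensor $\sum_bb\otimes\bbar$ has been replaced by one of the form
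\begin{align}
\sum_{b}E^{(i)}b\otimes E^{(j)}\bbar,
\label{eq:decorated}
\end{align}
with $b$ running over a basis of some $V_n$.

Under the identification given by the bilinear form, \eqref{eq:decorated} is the operator $E^{(i)}D^{(j)}$ on $V_{n-j}$. By \eqref{eq:ED} this is an integer combination of the operators $D^{(j-r)}E^{(i-r)}$ on $V_{n-j}$, which in turn correspond to the tensors
\begin{align*}
\sum_{b}D^{(j-r)}b\otimes D^{(i-r)}\bbar,
\end{align*}
with $b$ running over a basis of $V_{n-i-j+r}$. By \eqref{eq:trans}, the modes of $D^{(j-r)}b$ and $D^{(i-r)}\bbar$ are integer multiples of modes of $b$ and $\bbar$. We are left with an integer combination of the coefficients \eqref{eq:coeff}. \hfill\qed

\section{The Integrality Criterion}
\label{sec:main}

Choose a basis of each $V_n$, and let $K\subset\C$ be any countable algebraically closed field which contains the coordinates of all the structure tensors. Let $V_K$ be the $K$--span of these bases. Then $\CC_g\subset K$. For a non-trivial non-archimedean absolute value $|\cdot|$ on $K$, with valuation ring $\OO$ and maximal ideal $\mathfrak m$, define
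\begin{align}
\big\|Z_V^{(g)}\big\|=\sup_{x\in\CC_g}|x|,\qquad
\delta(V)=\lim_{g\to\infty}\big\|Z_V^{(g)}\big\|^{1/g}.
\label{eq:delta}
\end{align}
By Lemma~\ref{lem:mult} the sequence $\|Z_V^{(g)}\|\in[1,\infty]$ is non-decreasing and supermultiplicative. Hence the limit exists in $[1,\infty]$, and if it is finite then so is every $\|Z_V^{(g)}\|$.

\subsection{Generic bases}
The bases provided by Theorem~\ref{thm:tensor} depend on $\varepsilon$ and only cover finitely many weights. We now combine them into a single basis of $V$.

Since $K$ is countable, we may choose matrices $X_n\in\GL(\dim V_n,\C)$, for $n\ge0$, whose entries taken all together are algebraically independent over $K$. Applying $X_n$ to the chosen basis of $V_n$ gives what we call the \emph{generic basis}. For $0\ne s\in K$, let $\TT_s\subset\C$ be the set of coordinates of all the structure tensors in the generic bases, where the products are first multiplied by $s$. By construction, \emph{the generic bases span a self-dual $R$--form of scale $s$ for every ring $R$ containing $s$ and $\TT_s$}.

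\begin{lemma}\label{lem:generic}
Suppose that $\delta(V)\le|s|^{-2}$.
\begin{enumerate}[(i)]
\item For each $N$ and $\varepsilon>0$ there are bases of the subspaces of $V_K$ of weights $0,\ldots,N$ in which all structure tensors among these subspaces, with products multiplied by $s$, have coordinates of absolute value at most $1+\varepsilon$.
\item Let $x\in K$ be a polynomial in elements of $\TT_s$ whose coefficients lie in $K$ and have absolute value at most $B$. Then $|x|\le B$.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof.}
(i) The tensors in question form a finite family. By Proposition~\ref{prop:network}, a connected network with $v$ vertices has its value in $s^{2g-2}\CC_g$ for some $g\le v+1$. For each $\eta>1$ the hypothesis gives a bound $|s|^{2g-2}\|Z_V^{(g)}\|\le C_\eta\eta^{g-1}$ valid for all $g\ge1$. So Theorem~\ref{thm:tensor} applies.

(ii) Let the polynomial have degree $d$ and involve only weights at most $N$. Each element of $\TT_s$ that occurs is a polynomial over $K$ in the entries of $X_n$ and $X_n^{-1}$, for $n\le N$. By algebraic independence, the expression for $x$ remains valid when the $X_n$ are replaced by arbitrary invertible matrices over $K$. In other words, it holds in all bases. The bases of (i) give $|x|\le B(1+\varepsilon)^d$, and $\varepsilon$ is arbitrary. \hfill\qed

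\subsection{Local and global integrality}
We can now prove our main theorem.

\begin{theorem}\label{thm:local}
Let $V$ be a VOA of strong CFT--type and let $0\ne s\in\OO$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\delta(V)\le|s|^{-2}$,
\item $s^{2g-2}Z_V^{(g)}$ has coefficients in $\OO$ for all $g\ge1$,
\item $V$ has a self-dual form of scale $s$ over a valuation ring $R$ of $\C$ with $R\cap K=\OO$.
\end{enumerate}
In particular, $V$ has a self-dual form over such a valuation ring if and only if its partition functions have coefficients in $\OO$ in every genus.
\end{theorem}
\noindent\textbf{Proof.}
Proposition~\ref{prop:easy} shows that (iii) implies (ii), and clearly (ii) implies (i). Assume (i). By Lemma~\ref{lem:generic}(ii), the number $1$ is not a polynomial in $\TT_s$ with coefficients in $\mathfrak m$. Thus $\mathfrak m$ generates a proper ideal of the ring $\OO[\TT_s]$. By Chevalley's extension theorem there is a valuation ring $R$ of $\C$ which contains $\OO[\TT_s]$ and whose maximal ideal contains $\mathfrak m$. If $x\in K\setminus\OO$ then $x^{-1}\in\mathfrak m$, so $x\notin R$. Hence $R\cap K=\OO$, and the generic bases span the required form. \hfill\qed

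\medskip
The generic bases do not depend on the absolute value, and so they serve for all primes simultaneously.

\begin{theorem}\label{thm:global}
Let $V$ be a VOA of strong CFT--type whose partition functions have algebraic coefficients, and let $0\ne s\in\Zbar$. The following are equivalent:
\begin{enumerate}[(i)]
\item the coefficients of $s^{2g-2}Z_V^{(g)}$ are algebraic integers for all $g\ge1$,
\item $V$ has a self-dual form of scale $s$ over a ring $R\subset\C$ with $R\cap\Qbar=\Zbar$.
\end{enumerate}
\end{theorem}
\noindent\textbf{Proof.}
By Proposition~\ref{prop:easy}, (ii) implies (i). Assume (i), put $R=\Zbar[\TT_s]$ and let $x\in R\cap\Qbar$. Every $p$--adic absolute value on $\Qbar$ extends to $K$, and (i) gives $\delta(V)\le|s|^{-2}$ for the extension. By Lemma~\ref{lem:generic}(ii) we have $|x|\le1$. As this holds for all such absolute values, $x$ is an algebraic integer. \hfill\qed

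\medskip
Since $|K^\times|$ is dense, we may let $|s|^{-2}$ decrease to $\delta(V)$ in Theorem~\ref{thm:local}. This gives

\begin{corollary}\label{cor:dichotomy}
The number $\delta(V)$ is the infimum of $|s|^{-2}$ over the scales $s$ for which Theorem~\ref{thm:local}(iii) holds, and
\begin{align*}
\big\|Z_V^{(g)}\big\|\le\delta(V)^{g-1}\qquad\text{for all }g\ge2.
\end{align*}
Thus a single non-integral coefficient, in any genus, forces the denominators to grow at least exponentially with $g$.
\end{corollary}

\begin{corollary}\label{cor:reduction}
If $\delta(V)=1$, then there is a simple graded vertex algebra over an extension of $\OO/\mathfrak m$ which has the same graded dimension as $V$, carries a non-degenerate invariant form, and whose partition functions are the reductions of those of $V$.
\end{corollary}
\noindent\textbf{Proof.}
Reduce the form of Theorem~\ref{thm:local}, with $s=1$, modulo the maximal ideal of $R$. Only simplicity needs comment. Let $x$ be a non-zero vector with top homogeneous component $x_n$, and choose $a$ of weight $n$ with $\langle a,x_n\rangle=1$. Then $a(-1)^\dagger x=\vac$, and by \eqref{eq:adj} the operator $a(-1)^\dagger$ is a sum of modes of the reduced algebra. \hfill\qed

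\subsection{Unitary vertex operator algebras}
The valuation ring in Theorem~\ref{thm:local} may have large rank. For a unitary VOA \cite{DL} we can use an ordinary real valued absolute value instead. Definition~\ref{def:form} applies without change to $V_K\otimes_K\Khat$.

\begin{theorem}\label{thm:unitary}
If $V$ is unitary, then the conditions of Theorem~\ref{thm:local} hold if and only if $V_K\otimes_K\Khat$ has a self-dual $\Ohat$--form of scale $s$.
\end{theorem}
\noindent\textbf{Proof.}
Such a form gives condition (ii), by the proof of Proposition~\ref{prop:easy}. For the converse, let $t_N$ be the family of tensors in Lemma~\ref{lem:generic}(i), and let $G_N=\prod_{n\le N}\GL(V_n)$.

We claim that the orbit $G_Nt_N$ is Zariski closed, which may be checked over $\C$. At any point of the closure the bilinear forms are symmetric and non-degenerate, because their inverses belong to the family. All such forms are equivalent under $G_N$. It therefore suffices to show that the remaining tensors have a closed orbit under $\prod_{n\le N}\mathrm O(V_n)$, and for this the factor $s$ is irrelevant. By unitarity, $V$ has a real form on which $\langle\,,\rangle$ is positive definite. So these tensors form a real vector in a representation of a compact group, and the orbit of such a vector under the complexified group is closed \cite{Bi}. This proves the claim.

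For each $N$ choose bases as in Lemma~\ref{lem:generic}(i) with $\varepsilon=1/N$. As $N\to\infty$, each coordinate of each structure tensor gives a bounded sequence and so an element of $\Ohat$. We obtain a family $\widehat t$ of tensors on the spaces $\Khat^{\dim V_n}$, with all coordinates in $\Ohat$. Its part $\widehat t_N$ in weights at most $N$ satisfies every polynomial equation of the orbit of $t_N$, and hence lies in $G_N(\Khat)t_N$.

The set $I_N$ of isomorphisms from $\widehat t_N$ to $t_N$ is thus a coset of an algebraic subgroup of $G_N(\Khat)$. For fixed $N$, the images of the restriction maps $I_{N'}\to I_N$ form a decreasing sequence of cosets of algebraic subgroups, which must stabilise. Therefore the inverse limit of the $I_N$ is non-empty. Any element of it carries the standard lattices $\Ohat^{\dim V_n}$ to the required form. \hfill\qed

\begin{remark}\label{rem:limits}
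Two things are not claimed. First, the rings in this section are in general neither Noetherian nor algebraic over $\Z$. Second, our forms are preserved by the divided powers of $L(\pm1)$ but need not contain the conformal vector $\omega$. This cannot be demanded in general: the rank one Heisenberg VOA has a self-dual $\Z$--form, although $\langle\omega,\omega\rangle=\frac12$.
\end{remark}

\section{Applications}
\label{sec:appl}

\subsection{Holomorphic VOAs and Teichm\"uller modular forms}
Let $M$ be the rank one Heisenberg VOA. By the boson--fermion correspondence \cite{Ka}, $M$ is the charge zero part of the Fock space of a pair of charged free fermions. The $\Z$--span of the fermionic monomials is closed under all products, and the bilinear form pairs these monomials by a signed permutation matrix. So $M$ has a self-dual $\Z$--form. By Proposition~\ref{prop:easy}, $Z_M^{(g)}$ has integer coefficients. Its constant term is $1$, so it is a unit of the ring \eqref{eq:ring} for $R=\Z$.

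If $V$ is a (strongly rational) holomorphic VOA of central charge $c$, then
\begin{align*}
F_V^{(g)}=Z_V^{(g)}\big/\big(Z_M^{(g)}\big)^{c}
\end{align*}
is the expansion of a Teichm\"uller modular form of weight $c/2$ \cite{Co,CC}. Theorem~\ref{thm:global} now gives

\begin{corollary}
Let $V$ be holomorphic and defined over $\Qbar$. Then $V$ has a self-dual form over a ring $R$ with $R\cap\Qbar=\Zbar$ if and only if the expansions of all its Teichm\"uller modular forms $F_V^{(g)}$ have algebraic integer coefficients.
\end{corollary}
\noindent
The corresponding statement at a single prime follows from Theorem~\ref{thm:local}. The Moonshine module satisfies these conditions, by Carnahan's theorem \cite{Ca}.

\subsection{Tensor factors and lattice VOAs}
There is no evident way to pass from a self-dual form of a tensor product to one of a factor. For partition functions this is a matter of division, since $Z^{(g)}_{V\otimes V'}=Z^{(g)}_VZ^{(g)}_{V'}$.

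\begin{proposition}\label{prop:cancel}
Let $V$ and $V'$ be of strong CFT--type. If $V'$ and $V\otimes V'$ have self-dual $\Z$--forms, then $V$ has a self-dual form over a ring $R$ with $R\cap\Qbar=\Zbar$.
\end{proposition}
\noindent\textbf{Proof.}
Both $Z^{(g)}_{V\otimes V'}$ and $Z^{(g)}_{V'}$ are units of the ring \eqref{eq:ring} for $R=\Z$. Hence $Z^{(g)}_V$ has integer coefficients, and Theorem~\ref{thm:global} applies. \hfill\qed

\medskip
Let $V_L$ be the VOA of a positive definite even lattice $L$. Its standard integral form \cite{B,DG} is self-dual when $L$ is unimodular, but is degenerate modulo each prime dividing $\det L$, see \cite{GL}. It turns out that this is a defect of the standard form and not of the VOA.

\begin{theorem}\label{thm:lattice}
For every positive definite even lattice $L$, the VOA $V_L$ has a self-dual form over a ring $R$ with $R\cap\Qbar=\Zbar$. In particular, for every prime $p$ it has a reduction in characteristic $p$ which is simple and has the same graded dimension.
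\end{theorem}
\noindent\textbf{Proof.}
Embed $L$ in a positive definite even unimodular lattice $L'$ \cite{N}, and let $m$ be the difference of the ranks. The standard self-dual $\Z$--form of $V_{L'}$ is graded by $L'$, and the bilinear form pairs degree $\alpha$ with degree $-\alpha$. The sum of its components with degrees in $L$ is therefore a self-dual $\Z$--form of $V_L\otimes M^{\otimes m}$. Now apply Proposition~\ref{prop:cancel} and Corollary~\ref{cor:reduction}. \hfill\qed

\subsection{Orbifold and affine VOAs}
Suppose that a finite group $\Gamma$ of order $n$ acts by automorphisms on $V$ and preserves a self-dual $\Z$--form. The inverse bilinear form of the fixed point VOA $V^\Gamma$ is $\frac1n\sum_{\gamma\in\Gamma}\sum_b\gamma b\otimes\bbar$. It follows that $n^gZ^{(g)}_{V^\Gamma}$ has integer coefficients, so that $\delta(V^\Gamma)\le|n|^{-1}$ at every prime. Theorems~\ref{thm:local} and \ref{thm:global} with $s=\sqrt n$ then give

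\begin{proposition}
The series $n^{g-1}Z^{(g)}_{V^\Gamma}$ has integer coefficients for all $g$, and $V^\Gamma$ has a self-dual form of scale $\sqrt n$ over a ring $R$ with $R\cap\Qbar=\Zbar$.
\end{proposition}

Lastly, we show that the second alternative of Corollary~\ref{cor:dichotomy} occurs among rational VOAs. Let $V$ be the simple affine VOA of a simple Lie algebra $\mathfrak g$ at a positive integer level $k$, and let $h^\vee$ be the dual Coxeter number. On $V_1=\mathfrak g$ the operator $\sum_bb(0)\bbar(0)$, with $b$ running over a basis of $V_1$, is the scalar $-2h^\vee/k$. The trace of its $(g-1)$st power is the value of a connected network with $2g-2$ products. By Proposition~\ref{prop:network},
\begin{align*}
\dim\mathfrak g\,\Big(-\frac{2h^\vee}{k}\Big)^{g-1}\in\CC_g,\qquad\text{so that}\qquad\delta(V)\ge\Big|\frac{2h^\vee}{k}\Big|.
\end{align*}
Thus the denominators grow at least exponentially at any prime which divides $k$ to a higher power than it divides $2h^\vee$.

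\subsection{Conjectures}
We end with two statements about holomorphic VOAs which we have not been able to prove.

\begin{conjecture}
If $V$ is holomorphic and defined over $\Qbar$, then $\delta(V)$ is finite at every prime.
\end{conjecture}
\noindent
By Theorem~\ref{thm:local}, this would be a semistable reduction theorem for holomorphic VOAs.

\begin{conjecture}
If $V$ is holomorphic and all its partition functions have algebraic integer coefficients, then $V$ has a finitely generated self-dual form over the ring of integers of a number field.
\end{conjecture}

\end{document}
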